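\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\cS{\mathcal S}\def\cD{\mathcal D}\def\cP{\mathcal P}\def\sfN{\mathsf N}
\def\norm#1{\lVert #1\rVert}

\title{Variable Selection Is All or Nothing:\\ A Tale of Random Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider exact variable selection in sparse linear regression with a correlated Gaussian design. Known conditions for best subset selection (BSS) bound the required sample size up to constants, and sharp thresholds have been established only in special models where they can be computed. We prove that a sharp threshold exists in general. For \emph{every} model selection problem with centered Gaussian observations,
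\[
\sqrt{n^*(\delta)}\le \sqrt{n^*(1-\delta)}+C\sqrt{n_2\log(1/\delta)},
\]
where $n^*(\alpha)$ is the sample size needed for error $\alpha$, $n_2$ is the sample size needed to decide between two given models, and $C$ is universal. For regression, $n_2$ can essentially be replaced by the inverse of the \emph{identifiability margin}, for any covariance, sparsity and noise level. The proof is algorithmic. Any selector that is correct with probability $\delta$ can be turned into one that is correct with probability $1-\delta$, by running it on random rotations of a slightly larger sample. Hence the threshold of polynomial-time selection is sharp as well. The main tool is a sampling inequality for random rotations of a Gaussian matrix.
\end{abstract}

\section{Introduction}
A basic question in high-dimensional regression is how many observations are needed to identify the active variables. Consider i.i.d.\ observations from the model
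\begin{equation}\label{eq:model}
y_i=x_i^\top\beta+\varepsilon_i,\qquad x_i\sim\sfN(0,\Sigma),\quad \varepsilon_i\sim\sfN(0,\sigma^2),
\end{equation}
where $\varepsilon_i$ is independent of $x_i\in\R^p$, $\Sigma$ is positive definite, and $\cS=\{j:\beta_j\ne0\}$ has size $s$. A selector $\widehat\cS$ is judged by $\P(\widehat\cS\neq\cS)$.

For general designs, the known answers leave at least a constant factor open. Wainwright \cite{W09a} gave necessary and sufficient conditions in terms of eigenvalues of conditional covariances. Guo, Zhu and Fan \cite{GZF} showed that an identifiability margin governs BSS. Roy, Tewari and Zhu \cite{RTZ} refined this with two geometric complexities, and obtained a sufficient condition together with a weaker necessary one. Gao and Aragam \cite{GA} proved near-optimality of BSS over classes of dependent designs. These results do not say whether success sets in abruptly or improves gradually over a range of sample sizes.

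Abrupt transitions are known in particular cases. They include the Lasso \cite{W09b}, convex programs in the noiseless model \cite{ALMT}, optimal selection under independent designs in certain scalings \cite{SC,GZ,RXZ}, and sequence models \cite{GS}. In each case the transition is found by locating it and proving matching bounds. For an arbitrary covariance we have no formula for the location, and for the best polynomial-time algorithm we have no unconditional lower bound to match.

In this paper we prove sharpness without locating the threshold, in the spirit of Friedgut and Kalai \cite{FK}. The closest precedents are in information theory. Tillich and Z\'emor \cite{TZ} proved a sharp threshold in the noise level for decoding a fixed code. The blowing-up method \cite{AGK,AD} and its reverse hypercontractive form \cite{LHV} prove strong converses by enlarging decoding regions into short lists. We borrow the idea of passing through a list. Those methods perturb the data with noise, which changes the regression problem. We need to pay with additional observations, and this requires a different inequality. Our procedure also resembles stability selection \cite{MB} and hardness amplification by samplers \cite{HS}.

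Section~\ref{sec:prelim} sets up the problem. Section~\ref{sec:key} introduces the margin and the rotation inequality. Section~\ref{sec:main} presents the threshold theorems, examples, and the need for the assumptions. All proofs are in the supplementary sections.

\paragraph{Notation.} We write $\phi$ and $\Phi$ for the standard normal density and distribution function, and $\norm\cdot$ for the Euclidean norm. The letters $c,C,C_0,C_1,\dots$ denote positive universal constants. Unless stated otherwise,
\[
0<\delta\le 1/4,\qquad L=\log(1/\delta).
\]
A \emph{rotation} of size $n\times N$ is the matrix $O$ formed by the first $n$ rows of a Haar distributed orthogonal matrix of order $N$. We write $\E_O$ and $\P_O$ when averaging over $O$ alone.

\paragraph{Brief summary of main contributions.}
\begin{enumerate}
\item \emph{Rotation sampling} (Theorem~\ref{thm:rot}). An event of probability $\delta$ for $n$ Gaussian rows holds for at least a $\delta^{O(1/\gamma)}$ fraction of the rotations of almost every sample of $(1+\gamma)n$ rows.
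\item \emph{A universal threshold} (Theorem~\ref{thm:gen}). Every centered Gaussian model selection problem has a sharp threshold if it needs many more observations than its hardest pair of models.
\item \emph{Variable selection} (Theorem~\ref{thm:reg}). Any selector can be boosted at each individual parameter value. This gives sharp minimax and polynomial-time thresholds.
\end{enumerate}

\begin{example}
Let $\sigma=1$, $p\ge2s$, and $|\beta_j|\ge1$ on $\cS$. Suppose all principal submatrices of $\Sigma$ of order $2s$ have eigenvalues at least $\kappa_-$, and $s\min(\kappa_-,1)\to\infty$. Then Corollary~\ref{cor:minimax} gives a critical sample size $n_c$ such that the minimax error tends to $0$ at $1.01\,n_c$ and to $1$ at $0.99\,n_c$. Nothing else is assumed about the correlations or about $p$.
\end{example}

\section{Model selection and sample complexity}\label{sec:prelim}
For $\cD\subset[p]$, let $P_\cD$ be the projection onto the span of the design columns indexed by $\cD$, and let $R_\cD=\norm{y-P_\cD y}^2$. BSS minimizes $R_\cD$ over $|\cD|=s$. We will also use BSS restricted to a short list of candidates.

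The rows $(x_i,y_i)$ in \eqref{eq:model} are centered Gaussian vectors, and much of our argument uses nothing else. A \emph{Gaussian model selection problem} is a family $\cP$ of centered Gaussian laws on $\R^d$, each carrying a label from a finite set. A selector is a possibly randomized map from i.i.d.\ observations to labels. For $0<\alpha<1$, define
\[
n^*(\alpha)=\min\{n\ge1:\text{some selector on $n$ observations errs with probability}\le\alpha\text{ under every law in }\cP\}.
\]
A sequence of problems has a \emph{sharp threshold} if $n^*(\delta)/n^*(1-\delta)\to1$ for every fixed $\delta$.

\section{Identifiability margin and random rotations}\label{sec:key}
\subsection{The hardest pair of models}
Let $n_2$ be the least $m\ge1$ with the following property: for any two labels, some test based on $m$ observations errs with probability at most $1/4$ under every law carrying either label. We assume that $n_2$ is finite.

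In regression, pairs of models are governed by the population version of the margin in \cite{GZF,RTZ}:
\[
\Delta_\cD=\min_{\operatorname{supp}(b)\subset\cD}(\beta-b)^\top\Sigma(\beta-b),\qquad
\tau_*=\min_{|\cD|=s,\ \cD\ne\cS}\frac{\Delta_\cD}{|\cS\setminus\cD|}.
\]
We use $\nu$ for an upper bound on $1+\sigma^2/\tau_*$. The margin condition of \cite{GZF} asks for about $(\sigma^2/\tau_*)\log p$ observations. Our transition is sharp as soon as $n/\nu\to\infty$, however slowly.

\subsection{Rotation sampling}
If $Z$ has $N$ i.i.d.\ rows with law $\sfN(0,\Gamma)$, then $OZ$ has $n$ i.i.d.\ rows with the same law. So one sample yields many smaller samples, without knowledge of $\Gamma$. They are strongly dependent when $n$ is close to $N$. The next result shows that they still reach every event that is not too rare.

\begin{theorem}[Rotation sampling]\label{thm:rot}
Let $N=n+m$ with $m\ge C_0\sqrt{NL}$. Let $G$ be an $N\times d$ standard Gaussian matrix and $O$ an independent $n\times N$ rotation. If $g:\R^{n\times d}\to[0,1]$ is measurable and $\E\, g(OG)\ge\delta$, then
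\[
\P\Big\{\E_O\,g(OG)\ge\delta^{\,C_0N/m}\Big\}\ge1-\delta .
\]
\end{theorem}

The bound does not depend on $d$, and $g$ need not be monotone or symmetric. It has the form of reverse hypercontractivity \cite{MOS}, but no fresh noise is available: every $OG$ lies in the row space of the same matrix $G$.

\subsection{Shortlists}
Given a selector for $n$ observations and a sample $Z$ of size $N=n+m$, run the selector on $O_1Z,\dots,O_KZ$ for independent rotations $O_1,\dots,O_K$. We call the set of outputs the \emph{shortlist}.

\begin{proposition}\label{prop:list}
Let $m\ge C_1\sqrt{NL}$ and $K=\lceil\delta^{-C_1N/m}\rceil$. Under any centered Gaussian law for which the selector is correct with probability at least $\delta$, the shortlist contains the true label with probability at least $1-\delta/2$.
\end{proposition}

When $m$ is proportional to $n$, the length of the list depends on neither the dimension nor the number of models.

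\section{Theoretical properties of selection thresholds}\label{sec:main}
\subsection{A threshold for every Gaussian problem}
\begin{theorem}[Universal threshold]\label{thm:gen}
For every Gaussian model selection problem,
\[
\sqrt{n^*(\delta)}\le\sqrt{n^*(1-\delta)}+C\sqrt{n_2\log(1/\delta)}.
\]
In particular, the threshold is sharp whenever $n^*(1/2)/n_2\to\infty$.
\end{theorem}

Write $n_c=n^*(1/2)$ and let $t\ge\log4$. By the theorem, error $e^{-t}$ is attainable once $\sqrt n\ge\sqrt{n_c}+C\sqrt{n_2t}$. If $\sqrt n<\sqrt{n_c}-C\sqrt{n_2t}$, then every selector has success probability below $e^{-t}$ under some law in $\cP$. So a constant-error lower bound well above $n_2$, such as one from Fano's inequality, upgrades to an exponential strong converse.

\subsection{Variable selection}
In regression with unbounded coefficients, $n_2$ can be of order $s$, and so can $n_c$. The next theorem avoids this loss. It also holds at each parameter value separately.

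\begin{theorem}[Boosting a selector]\label{thm:reg}
Fix $s$, $\delta$, $\nu\ge1$ and a selector $\widehat\cS$ that uses $n$ observations. In each case below there is a selector $\widehat\cS^+$ such that
\[
\P(\widehat\cS=\cS)\ge\delta\quad\Longrightarrow\quad\P(\widehat\cS^+=\cS)\ge1-\delta
\]
at every instance of \eqref{eq:model} with $|\cS|=s$ and $1+\sigma^2/\tau_*\le\nu$.
\begin{enumerate}
\item[(a)] \emph{Unknown covariance.} For any integer $m\ge C(\sqrt{n\nu L}+\nu L)$, the selector $\widehat\cS^+$ uses $n+s+2m$ observations and at most $\delta^{-C(n+m)/m}$ calls to $\widehat\cS$.
\item[(b)] \emph{Known covariance.} For any $\gamma\in(0,1]$, the selector $\widehat\cS^+$ uses at most $(1+\gamma)\max(n,s)+C\gamma^{-2}\nu L$ observations and at most $\delta^{-C/\gamma}$ calls to $\widehat\cS$.
\end{enumerate}
The remaining computation takes polynomially many real arithmetic operations in $p$, the sample size and the number of calls.
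\end{theorem}

In part (a), $\widehat\cS^+$ is BSS restricted to the shortlist and run on fresh data. Part (b) replaces this by a debiased comparison, which needs far fewer than $s$ fresh observations when $\gamma$ is small and $\nu L$ is small relative to $s$.

\begin{corollary}[Minimax threshold]\label{cor:minimax}
Fix $\Sigma$, $\sigma$, $a>0$ and $s\le p/2$. Consider all $\beta$ with $s$ nonzero entries, each of magnitude at least $a$, and let $\nu=1+\sigma^2/\inf_\beta\tau_*$. Then $n^*(1/2)\ge s-1$, and for all $\gamma\in(0,1]$,
\[
n^*(\delta)\le(1+\gamma)\,n^*(1-\delta)+C\gamma^{-2}\nu\log(1/\delta).
\]
The threshold is therefore sharp whenever $n^*(1/2)/\nu\to\infty$.
\end{corollary}

\begin{corollary}[Polynomial-time threshold]\label{cor:poly}
Consider a sequence of parameter classes with known covariance and $1+\sigma^2/\tau_*\le\nu$, as $p\to\infty$. Suppose a polynomial-time selector succeeds throughout the class with probability at least $p^{-A}$ from $n\ge s$ observations, where $A>0$ is fixed and $n/(\nu\log p)\to\infty$. Then for every fixed $\gamma>0$ and large $p$, a polynomial-time selector succeeds throughout the class with probability at least $1-p^{-A}$ from $(1+\gamma)n$ observations.
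\end{corollary}

\subsection{Illustrative examples}
\paragraph{Correlated designs.}
In Corollary~\ref{cor:minimax}, suppose $\Sigma_{jj}\le1$ and all principal submatrices of order $2s$ have eigenvalues at least $\kappa_-$. Then $\nu\le1+\sigma^2/(\kappa_-a^2)$. Fano's inequality, applied to the position of one active variable, gives $n^*(1/2)\ge\sigma^2a^{-2}\log(p/8)$. So the threshold is sharp whenever $n^*(1/2)\to\infty$ and $\kappa_-\log p\to\infty$, at every sparsity and signal strength.

\paragraph{The conjectured hard phase.}
Let $\Sigma=I$, $\beta\in\{0,1\}^p$, $s\to\infty$, $s\le p^{0.99}$ and $\sigma^2=o(s)$. Efficient recovery is conjectured to require order $s\log(p/s)$ observations \cite{GZ}. Here $\nu=1+\sigma^2$, so Corollary~\ref{cor:poly} applies at this order. The best constant in front of $s\log(p/s)$ is thus the same whether one asks for success probability $p^{-A}$ or $1-p^{-A}$.

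\paragraph{Graphical models.}
Consider precision matrices $\Theta$ of order $p$ whose graph has degree at most $r$ and whose nonzero partial correlations are at least $\kappa\le1/2$ in magnitude. The label is the graph.

To compare two graphs, take a pair $(u,v)$ that is an edge in only one. Regress variable $u$ on the union of its two neighborhoods and apply the $t$-test to variable $v$. From $m$ observations, the squared noncentrality is either $0$ or stochastically at least $\kappa^2\chi^2_{m-2r+1}$, because any conditional variance of $v$ is at least $1/\Theta_{vv}$. Hence $n_2\le2r+C\kappa^{-2}$. Fano's inequality over single-edge graphs gives $n^*(1/2)\ge c\kappa^{-2}\log p$ for large $p$. By Theorem~\ref{thm:gen}, graph selection has a sharp threshold whenever $p\to\infty$ and $r\kappa^2=o(\log p)$, with no bound on the condition number.

\subsection{Necessity of the assumptions}
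\paragraph{Some condition on pairs is needed.}
Take $p=2$, $\Sigma=I$ and $\beta\in\{ae_1,ae_2\}$ with $a/\sigma\to0$. The optimal error is $\E\,\Phi(-a\sqrt{\chi^2_n/2}/\sigma)$. Thus $n^*(\alpha)\sim2\sigma^2a^{-2}\{\Phi^{-1}(\alpha)\}^2$ for $\alpha<1/2$. The threshold is not sharp, and $n^*(1/4)$, $n_2$ and $\nu$ are of the same order.

\paragraph{The width of the window cannot be reduced in general.}
Take $\Sigma=I$, $\beta\in\{e_1,\dots,e_p\}$ and $\sigma=1$. This is the Gaussian channel with an i.i.d.\ Gaussian codebook, and $n_2=O(1)$. Its second-order asymptotics \cite{STD} give a window of order $\sqrt{n_c}$ for fixed $\delta$, as in Theorem~\ref{thm:gen}.

\paragraph{The result fails for general non-Gaussian designs.}
Modify the last example so that, with probability $1/n_0$, a row equals $\pm H(1,2,\dots,p)$, where $H\to\infty$. Such a row reveals $\beta$. If $n_0\to\infty$ and $n_0=o(\log p)$, the Gaussian rows alone give vanishing success probability. The optimal success probability at $n=tn_0$ therefore tends to $1-e^{-t}$, although $n_2=O(1)$. This also shows that subsampling cannot replace rotation in a distribution-free version of Theorem~\ref{thm:rot}.

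\section{Conclusion}
For Gaussian data, exact model selection passes from failure to success within a narrow range of sample sizes, unless a single pair of models is about as hard as the whole problem. This holds for optimal selectors and, in regression, for efficient ones. Our results do not locate the threshold, and the constants in the proofs are large. They concern boosted selectors, so they do not show that the success curve of unmodified BSS is sharp. Generalized linear models remain open, because rotations do not preserve them.

\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\section*{Supplementary sections}

\section{Proof of the rotation inequality}
We first show that averaging over rotations smooths about as much as adding Gaussian noise. Spectral estimates of this kind are familiar from the Kac walk \cite{CCL}. We then use Borell's theorem to enlarge a set by a definite amount, and iterate.

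\subsection{Contraction on each Hermite level}
\begin{lemma}\label{lem:spec}
Let $M=n+k$ with $n,k\ge1$. Let $g$ be square integrable for the standard Gaussian measure on $\R^{n\times d}$, with Hermite decomposition $g=\sum_{\ell\ge0}g_\ell$. Define $f(G)=\E_O\,g(OG)$ on $\R^{M\times d}$, where $O$ is an $n\times M$ rotation. Then
\[
\E g^2-\E f^2\ge\frac15\sum_{\ell\ge1}\min\Big(\frac{\ell k}{M},1\Big)\,\E g_\ell^2 .
\]
\end{lemma}

\begin{proof}
Fix $\ell\ge1$. Identify $g_\ell$ isometrically with a symmetric tensor $T_0\in(\R^n\otimes\R^d)^{\otimes\ell}$ (see \cite[Chapter 4]{Jan}). Matrices below act on the row factors only. The level-$\ell$ component of $f$ corresponds to
\[
T=\E_O\,(O^\top)^{\otimes\ell}T_0 .
\]
This tensor is invariant under $U^{\otimes\ell}$ for every orthogonal $U$ of order $M$. We may assume $T\neq0$, and we set $\bar T=T/\norm T$.

Draw $(i_1,\dots,i_\ell)\in[M]^\ell$ with probability $\norm{\bar T_{i_1\dots i_\ell}}^2$, and let $W=\#\{a:i_a>n\}$. By invariance, $\norm{O^{\otimes\ell}\bar T}^2=\P(W=0)$ for every rotation $O$. Therefore
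\begin{equation}\label{eq:T}
\norm T=\E_O\langle O^{\otimes\ell}\bar T,T_0\rangle\le\sqrt{\P(W=0)}\,\norm{T_0}.
\end{equation}

We bound $\P(W\ge1)$ by the second moment method. Let $Q$ be the projection onto the last $k$ coordinates, and let $Q_a$ denote its action on the $a$th factor. Then
\[
\E W=\sum_a\langle\bar T,Q_a\bar T\rangle,\qquad \E W(W-1)=\sum_{a\ne b}\langle\bar T,Q_aQ_b\bar T\rangle .
\]
By invariance we may replace $Q$ by a uniformly random projection $\tilde Q$ of rank $k$ and average. This gives $\E W=x$, where $x=\ell k/M$. Orthogonal invariance also gives
\[
\E\,\tilde Q\otimes\tilde Q=b_0I+b_1(F+J),
\]
where $F=\sum_{i,j}e_ie_j^\top\otimes e_je_i^\top$ is the flip and $J=\sum_{i,j}e_ie_j^\top\otimes e_ie_j^\top$. Since $\tilde Q_{11}\sim{\rm Beta}(k/2,n/2)$ and $\sum_j\tilde Q_{1j}^2=\tilde Q_{11}$,
\[
b_0+2b_1=\E\tilde Q_{11}^2=\frac{k(k+2)}{M(M+2)}\le\frac{3k^2}{M^2},\qquad
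0\le b_1=\E\tilde Q_{12}^2\le\frac{k}{M(M-1)} .
\]

To control $J$, put $A^{ij}=e_ie_j^\top-e_je_i^\top$. Differentiating the invariance of $\bar T$ gives $\sum_aA^{ij}_a\bar T=0$. Moreover,
\[
\sum_{i<j}(A^{ij})^2=-(M-1)I,\qquad\sum_{i<j}A^{ij}\otimes A^{ij}=J-F .
\]
Expanding $\sum_{i<j}\langle\bar T,(\sum_aA_a^{ij})^2\bar T\rangle=0$ now yields
\[
\sum_{a\ne b}\langle\bar T,J_{ab}\bar T\rangle=\ell(M-1)+\sum_{a\ne b}\langle\bar T,F_{ab}\bar T\rangle .
\]
Each $F_{ab}$ has norm one, so
\[
\E W(W-1)\le(b_0+2b_1)\ell(\ell-1)+b_1\ell(M-1)\le3x^2+x .
\]
By the Cauchy--Schwarz inequality,
\[
\P(W\ge1)\ge\frac{x^2}{2x+3x^2}\ge\frac{\min(x,1)}5 .
\]
Insert this in \eqref{eq:T} and sum over $\ell$. The constant terms of $f$ and $g$ agree.
\end{proof}

\subsection{One enlargement step}
\begin{lemma}\label{lem:step}
Let $M=n+k$, let $A\subset\R^{n\times d}$ have standard Gaussian measure $\Phi(z)$, and put $f(G)=\P_O(OG\in A)$. Suppose $0<h\le\sqrt{k/M}$ and $h|z|\le1$, and let $\lambda=h/100$. Then there is $\eta\in[\lambda\phi(z),1/2]$ such that
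\[
\P(f\ge\eta)\ge\Phi\big(z+\lambda\log(e/\eta)\big).
\]
\end{lemma}

\begin{proof}
Let $g=1_A$ and $\rho=\cos h$. Since $h\le1$, we have $\rho\ge e^{-h^2}$, and hence $1-\rho^\ell\le\min(\ell k/M,1)$. Also $\E g^2=\E f=\Phi(z)$. Let $G',G''$ be $\rho$-correlated standard Gaussian matrices. Lemma~\ref{lem:spec} and Mehler's formula give
\[
\E f(1-f)\ge\frac15\sum_\ell(1-\rho^\ell)\E g_\ell^2=\frac15\,\P(G'\in A,\ G''\notin A).
\]
By Lemma~\ref{lem:borell}, the last probability is at least
\[
\frac1{2\pi}\int_0^h\exp\Big\{-\frac{z^2}2\big(1+\tan^2(t/2)\big)\Big\}dt\ge\frac{h\,\phi(z)}{\sqrt{2\pi}}\,e^{-0.16}\ge\frac{h\,\phi(z)}3 .
\]
Here we used $\tan(t/2)\le0.55\,t$ on $[0,1]$ and $h|z|\le1$. Since $f(1-f)\le2\min(f,1/2)-f$, we obtain
\begin{equation}\label{eq:flux}
\frac{h\,\phi(z)}{15}\le2\int_0^{1/2}\big\{\P(f\ge\eta)-\Phi(z)\big\}\,d\eta .
\end{equation}

Suppose the conclusion fails. For $u\ge0$ we have $\Phi(z+u)-\Phi(z)\le u\,\phi(z)e^{|z|u}$. Bound the integrand in \eqref{eq:flux} by $1$ for $\eta<\lambda\phi(z)$. On the remaining range, substitute $v=\log(e/\eta)$ and use $\lambda|z|\le0.01$. The right side of \eqref{eq:flux} is then at most
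\[
2\lambda\phi(z)+2\lambda\phi(z)\int_1^\infty v\,e^{1-0.99v}\,dv\le6.2\,\lambda\phi(z)<\frac{h\,\phi(z)}{15},
\]
which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rot}}
Put $w=\sqrt{2\log(2/\delta)}$. Then $w\ge2$, $w^2\le3L$ and $\Phi(-w)\le\delta/2$. Define
\[
k=\Big\lfloor\frac{m^2}{300^2w^2N}\Big\rfloor,\qquad h=\sqrt{k/N},\qquad\lambda=h/100 .
\]
For $C_0$ large we have $k\ge1$. We also have $hw\le1$.

Let $q_0=g$, and define $q_{j+1}(G)=\E_O\,q_j(OG)$ on matrices with $n+(j+1)k$ rows. We construct sets $A_j=\{q_j\ge t_j\}$ and write $\Phi(z_j)$ for their Gaussian measures. Start with $t_0=\delta/2$. Since $\E g\ge\delta$, the set $A_0$ has measure at least $\delta/2$, so $z_0\ge-w$.

While $z_j<w$, apply Lemma~\ref{lem:step} to $A_j$, call the resulting level $\eta_j$, and set $t_{j+1}=t_j\eta_j$. Because $q_{j+1}(G)\ge t_j\P_O(OG\in A_j)$, we get
\begin{equation}\label{eq:z}
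z_{j+1}\ge z_j+\lambda\log(e/\eta_j)\ge z_j+\lambda .
\end{equation}
The lemma applies at every step, for two reasons. First, $|z_j|\le w\le1/h$. Second, \eqref{eq:z} allows at most $2w/\lambda+1\le3w/\lambda$ steps, which add at most $300w\sqrt{Nk}\le m$ rows. So the number of rows never exceeds $N$, and the requirement on $h$ holds.

Let $j_*$ be the first index with $z_{j_*}\ge w$. By \eqref{eq:z}, the steps before the last one satisfy $\sum_j\log(1/\eta_j)\le2w/\lambda$. The last step has $\eta_j\ge\lambda\phi(w)$. Using $w^2\le w/h$, we find
\[
\log(1/t_{j_*})\le\frac{w^2}2+\frac{2w}\lambda+\Big(\log\frac1\lambda+\frac{w^2}2+1\Big)\le\frac{4w}\lambda\le\frac{CLN}m .
\]

Finally, let $O'$ be a rotation of size $(n+j_*k)\times N$. A product of independent rotations is a rotation, so
\[
\E_O\,g(OG)=\E_{O'}\,q_{j_*}(O'G)\ge t_{j_*}\,\P_{O'}(O'G\in A_{j_*}).
\]
The complement of $A_{j_*}$ has measure at most $\delta/2$. By Markov's inequality, the last probability is at least $1/2$ outside a set of $G$ of measure at most $\delta$. Enlarging $C_0$ completes the proof.\qed

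\subsection{Proof of Proposition \ref{prop:list}}
Write the sample as $Z=G\Gamma^{1/2}$. Let $g(H)$ be the probability, over the internal randomness of the selector, that it is correct on the input $H\Gamma^{1/2}$. Apply Theorem~\ref{thm:rot} with $\delta/4\ge\delta^2$ in place of $\delta$. With probability at least $1-\delta/4$ over $Z$, the runs are conditionally independent and each is correct with probability at least $q=\delta^{2C_0N/m}$. For $C_1$ large we have $Kq\ge\log(4/\delta)$. All runs then fail with conditional probability at most $\delta/4$.\qed

\section{Proof of the threshold theorems}
We use the following calculation twice. If $\mu\ge1$, $C_2\ge1$ and $m\ge C_2(\sqrt{n\mu L}+\mu L)$, then $2m^2\ge C_2\mu LN$, where $N=n+m$. For $C_2$ large, Proposition~\ref{prop:list} therefore applies, and its list length satisfies
\begin{equation}\label{eq:book}
100\,\mu\log(6K/\delta)\le C\mu LN/m\le m .
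\end{equation}

\subsection{Proof of Theorem \ref{thm:gen}}
Let $n=n^*(1-\delta)$, and take a selector that is correct with probability at least $\delta$ throughout $\cP$. Put $m=\lceil C_2(\sqrt{nn_2L}+n_2L)\rceil$ and form the shortlist from $n+m$ observations.

Let $b$ be the least odd integer with $b\ge8\log(2K/\delta)$, and draw $b$ fresh batches of size $n_2$. By \eqref{eq:book} with $\mu=n_2$, this takes at most $m$ observations. Compare each pair of listed labels by a majority vote of the pairwise test over the batches. Output a label that wins all its comparisons, if there is one.

Condition on a shortlist that contains the true label. By Hoeffding's inequality, the true label loses some comparison with probability at most $Ke^{-b/8}\le\delta/2$. The total error is thus at most $\delta$, and
\[
n^*(\delta)\le n+2m\le\big(\sqrt n+C\sqrt{n_2L}\big)^2 .
\]
The last assertion follows from $n^*(1-\delta)\le n^*(1/2)\le n^*(\delta)$.\qed

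\subsection{Proof of Theorem \ref{thm:reg}(a)}
Form the shortlist from $n+m$ observations and discard sets whose size is not $s$. Output the listed set with the smallest $R_\cD$ on $s+m$ fresh observations. The pairwise analysis is standard (compare \cite{W09a}), and we include it for completeness.

Fix $\cD\ne\cS$ of size $s$ and put $k=|\cS\setminus\cD|$, so that $\Delta_\cD\ge k\sigma^2/\nu$. With $u=(I-P_\cD)X\beta$,
\[
R_\cD-R_\cS\ge\norm u^2+2u^\top\varepsilon-\varepsilon^\top(P_\cD-P_{\cD\cap\cS})\varepsilon .
\]
We bound the three terms in turn.
\begin{itemize}
\item The residual of $x^\top\beta$ after population regression on $x_\cD$ is independent of $x_\cD$. Hence $\norm u^2\sim\Delta_\cD\chi^2_m$, and $\norm u^2\ge m\Delta_\cD/2$ except with probability $e^{-m/16}$.
\item Given such a design, $2u^\top\varepsilon>-\norm u^2/2$ except with probability $e^{-\norm u^2/(32\sigma^2)}\le e^{-m/(64\nu)}$.
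\item The last term has law $\sigma^2\chi^2_k$. Since $m\ge16\nu$, we have $m\Delta_\cD/(4\sigma^2)\ge4k$. By Lemma~\ref{lem:chi}, the term is below $m\Delta_\cD/4$ except with probability $e^{-m/(24\nu)}$.
\end{itemize}
Thus $\P(R_\cD\le R_\cS)\le3e^{-m/(64\nu)}$. By \eqref{eq:book} with $\mu=\nu$, a union bound over the list gives at most $\delta/2$. Proposition~\ref{prop:list} accounts for the other $\delta/2$.\qed

\subsection{Proof of Theorem \ref{thm:reg}(b)}
By ignoring observations we may assume $n\ge s$. Put
\[
m=\lceil\gamma n/3+C_3\gamma^{-2}\nu L\rceil,\qquad N=n+m,
\]
so that $N/m\le4/\gamma$. We use one batch of size $N$ and two of size $m$. For $C_3$ large, Proposition~\ref{prop:list} applies to the first batch. Moreover, $t=\log(14K/\delta)$ is at most $CL/\gamma$, so
\begin{equation}\label{eq:m}
m\ge cC_3\,\nu t/\gamma\ge32t .
\end{equation}

We whiten the design. Let $\theta=\Sigma^{1/2}\beta$, let $V_\cD=\{\Sigma^{1/2}b:\operatorname{supp}(b)\subset\cD\}$, and let $\Pi_\cD$ be the projection onto $V_\cD$. Each batch then has the form $y=G\theta+\varepsilon$ with $G$ standard Gaussian, and $\Delta_\cD=\norm{\theta-\Pi_\cD\theta}^2$. As before, we keep only listed sets of size $s$.

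\paragraph{A pilot estimate.}
For each listed $\cD$, compute the least squares estimate $\hat\theta_\cD\in V_\cD$ from the first batch. For the fixed set $\cS$, the error $\norm{\hat\theta_\cS-\theta}^2$ has the law of $\sigma^2\chi^2_s/\chi^2_{N-s+1}$. By Lemma~\ref{lem:chi}, it is at most $10\sigma^2N/m\le40\sigma^2/\gamma$, except with probability $2e^{-t}$.

Let $\hat\theta$ be the $\hat\theta_\cD$ with the smallest residual sum of squares on the second batch. Given the first batch and the list, each such sum has law $(\sigma^2+\norm{\hat\theta_\cD-\theta}^2)\chi_m^2$. All the chi-squared factors lie in $[m/2,3m/2]$, except with probability $2Ke^{-t}$. On these events, if $\cS$ is listed, then $v=\theta-\hat\theta$ satisfies
\begin{equation}\label{eq:pilot}
\omega^2:=\sigma^2+\norm v^2\le123\,\sigma^2/\gamma .
\end{equation}

\paragraph{A debiased comparison.}
This step is similar to the two-stage selector of \cite{NT}. On the third batch, put
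\[
r=y-G\hat\theta,\qquad \tilde\theta=\hat\theta+G^\top r/m .
\]
Output the listed $\cD$ that minimizes $\norm{\tilde\theta-\Pi_\cD\tilde\theta}$.

Condition on the first two batches and the list. Then $\xi=\norm r^2/(m\omega^2)$ has law $\chi^2_m/m$. Given $r$, the rows of $G$ are independent with laws $\sfN(r_iv/\omega^2,\,I-vv^\top/\omega^2)$. Hence
\[
\tilde\theta-\theta=(\xi-1)v+\zeta,
\]
where $\zeta$ is conditionally a centered Gaussian vector with covariance at most $(\xi\omega^2/m)I$. Except with probability $2e^{-t}$, we have $|\xi-1|\le4\sqrt{t/m}$, and in particular $\xi\le5$.

Fix a listed $\cD\neq\cS$, put $k=|\cS\setminus\cD|$, and let $\Pi=\Pi_{\cS\cup\cD}-\Pi_{\cS\cap\cD}$. This projection has rank $2k$. By Lemma~\ref{lem:chi}, except with probability $e^{-t}$,
\[
\norm{\Pi(\tilde\theta-\theta)}^2\le\frac{32t\omega^2}m+\frac{10\omega^2(4k+3t)}m\le\frac{102\,kt\omega^2}m<\frac{\Delta_\cD}4 .
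\]
The last inequality follows from \eqref{eq:m}, \eqref{eq:pilot} and $\Delta_\cD\ge k\sigma^2/\nu$, once $C_3$ is large.

The projections $\Pi_{\cS\cup\cD}-\Pi_\cS$ and $\Pi_{\cS\cup\cD}-\Pi_\cD$ both map into the range of $\Pi$. The first annihilates $\theta$, and the second maps $\theta$ to a vector of length $\sqrt{\Delta_\cD}$. Therefore
\[
\norm{(\Pi_{\cS\cup\cD}-\Pi_\cS)\tilde\theta}<\tfrac12\sqrt{\Delta_\cD}<\norm{(\Pi_{\cS\cup\cD}-\Pi_\cD)\tilde\theta}.
\]
By Pythagoras' theorem, $\tilde\theta$ is strictly closer to $V_\cS$ than to $V_\cD$.

The exceptional events have total probability at most $7Ke^{-t}=\delta/2$, and the list misses $\cS$ with probability at most $\delta/2$. The procedure uses $n+3m$ observations and $K\le\delta^{-C/\gamma}$ calls, as claimed.\qed

\subsection{Proof of Corollaries \ref{cor:minimax} and \ref{cor:poly}}
We first show that, in the setting of Corollary~\ref{cor:minimax}, $n=s-j$ observations with $j\ge1$ give worst-case success probability at most $2^{-j}$.

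Give the first $n$ coefficients independent $\sfN(0,B^2)$ priors. Put the value $a$ on a uniformly random $j$-subset of the other $p-n$ variables. As $B\to\infty$, this prior lies in the class with probability tending to one. The first $n$ columns of the design are almost surely linearly independent. Hence the laws of the data for different $j$-subsets merge in total variation. In the limit, the success probability is at most $\binom{p-n}j^{-1}\le\binom{2j}j^{-1}\le2^{-j}$.

It follows that $n^*(1/2)\ge s-1$ and $s\le n^*(1-\delta)+\log_2(1/\delta)$. Corollary~\ref{cor:minimax} now follows from Theorem~\ref{thm:reg}(b) with $n=n^*(1-\delta)$.

For Corollary~\ref{cor:poly}, assume $\gamma\le1$ and apply Theorem~\ref{thm:reg}(b) with $\delta=p^{-A}$ and $\gamma/2$ in place of $\gamma$. The number of calls is $p^{O(A/\gamma)}$, and the additive term in the sample size is $o(n)$.\qed

\section{Technical lemmas}
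\begin{lemma}[Borell \cite{Bor}]\label{lem:borell}
Let $G',G''$ be standard Gaussian vectors with correlation $\cos h$, where $0\le h\le\pi/2$. If $A$ has Gaussian measure $\Phi(z)$, then $\P(G'\in A,\,G''\notin A)$ is at least its value for a half-space of the same measure. That value is
\[
\frac1{2\pi}\int_0^h\exp\Big(-\frac{z^2}{1+\cos t}\Big)\,dt .
\]
\end{lemma}
The formula for the half-space follows by integrating the bivariate normal density at $(z,z)$ over the correlation, from $\cos h$ to $1$.

\begin{lemma}[Laurent and Massart \cite{LM}]\label{lem:chi}
For $t>0$,
\[
\P(\chi^2_m\ge m+2\sqrt{mt}+2t)\le e^{-t},\qquad\P(\chi^2_m\le m-2\sqrt{mt})\le e^{-t}.
\]
In particular, $\P(\chi^2_m\ge2m+3t)\le e^{-t}$, $\P(\chi_m^2\le m/2)\le e^{-m/16}$ and $\P(\chi_m^2\ge3m/2)\le e^{-m/32}$.
\end{lemma}

\end{document}
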